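\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CE}{\mathcal E}
\newcommand{\wH}{\widehat{\mathcal H}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lgdim}{lgdim}
\DeclareMathOperator{\dcl}{dcl}
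\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title[Definable groups in arbitrary o-minimal structures]{The semi-linear and field-definable parts of a group in an arbitrary o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftheriou and Peterzil described definably compact groups in o-minimal expansions of ordered groups through covers which are extensions of short groups by semi-linear ones. We prove their structure theorems for every definably connected group in every o-minimal structure, with a covering kernel which is free of optimal rank. We also present each such group as a quotient of a direct product of one-dimensional ordered groups and covers of groups definable over single real closed fields. Both questions from their paper are answered. In particular, the universal cover need not split.
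\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a definably compact, definably connected group in an o-minimal expansion of an ordered group $\la M,<,+\ra$. Eleftheriou and Peterzil proved that the universal cover of $G$ is a central extension of a short locally definable group by an open subgroup of $\la M^k,+\ra$, and that for a suitable smaller cover the short quotient is definable (\cite[Theorems 1.1 and 1.3]{EP}). They asked whether the first extension always splits. They also asked whether the kernel of the second cover, which they computed up to a finite group when $G$ is abelian, can be made isomorphic to $\Z^k$.

Here we remove both the definable compactness of the group and the assumption on the ambient structure (Theorem \ref{main} and Corollary \ref{univ}). We obtain the desired kernel for all groups, abelian or not. The splitting question has a negative answer (Theorem \ref{sharp}), and we prove a product theorem which takes its place (Theorem \ref{product}).

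Apart from \cite{EP}, the closest results are the following. Definably compact groups in ordered vector spaces were analyzed in \cite{ES}. In \cite{EE2}, a semi-bounded group is shown to be an extension of a bounded group by some $\la M^m,+\ra$. In an arbitrary o-minimal structure, a definable group injects, as a set, into a product of group-intervals (\cite{EPR}), and it is a product of orthogonal cohesive subsets (\cite{BEM}). The last decomposition does not separate the short part from the semi-linear one, since in an expansion of an ordered group all definable sets are cohesive.

\subsection{The setting}
Throughout, $\CM=\la M,<,\ldots\ra$ is an arbitrary dense o-minimal structure, $\kappa$-saturated for some sufficiently large $\kappa$. \emph{Small} means of cardinality less than $\kappa$, and the language is small. Definability is with parameters. A \emph{field} is a definable real closed field whose underlying ordered set is an open interval of $M$.

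\subsection{Short sets and long dimension}
A definable set is \emph{short} if it has a finite-to-one definable map into a finite, possibly empty, product of fields. Otherwise it is \emph{long}. If all the fields can be taken equal to $R$, the set is \emph{$R$-internal}.

The \emph{long dimension} $\lgdim X$ is the largest $k$ for which a product of $k$ long intervals injects definably into $X$. We call $X$ \emph{strongly long} if $\lgdim X=\dim X$. In expansions of ordered groups these are the notions of \cite{Pe}, \cite{El} and \cite{EP}.

\subsection{Locally definable groups and lines}
A group is \emph{locally definable} if its universe is a countable union of definable subsets of some $M^n$ and its operations are definable on each definable set. Homomorphisms between such groups are always assumed to be definable on each definable set. A subset is \emph{compatible} if its intersection with every definable subset of the group is definable, and \emph{discrete} if all these intersections are finite. A \emph{cover} is a surjective homomorphism with discrete kernel. A \emph{universal cover} is a connected cover which factors through every connected cover.

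Since $M$ need not be a group, we need a substitute for the convex subgroups of $\la M,+\ra$. A \emph{line} is a locally definable, ordered, divisible abelian group $V$ of one of the following two kinds.
\begin{itemize}
\item $V$ is \emph{unbounded}: it is definable, and $V^{>0}$ is definably order-isomorphic to an open interval of $M$.
\item $V$ is \emph{bounded}: $V=\bigcup_n[-ne,ne]$ for some $e>0$, called its \emph{unit}, and $[0,e]$ is definably order-isomorphic to a closed interval of $M$.
\end{itemize}
A line is \emph{long} if it has a long definable subset. Finite products of lines will be our semi-linear groups.

\subsection{The structure theorem}

\begin{theorem}\label{main}
Let $G$ be a definably connected definable group of long dimension $k$. Then there are a product $\wH=V_1\times\cdots\times V_k$ of long lines, a definably connected \textbf{definable} short group $\ov K$, a connected cover $\ov F:\ov G\to G$, and a central extension
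$$
\begin{CD}
0@>>>\wH @>{i}>> \ov G @>{\pi}>> \ov K @>>> 1\\
@. @. @VV{\ov F}V\\
@. @. G
\end{CD}
$$
with the following properties, where $k_0$ is the number of bounded lines among the $V_j$.
\begin{enumerate}
\item $\CH=\ov F(i(\wH))$ is the largest connected, strongly long, locally definable subgroup of $G$.
\item $\ker\ov F\simeq\Z^{k_0}$. Moreover, every connected cover of $G$ which is a central extension of a definable group by $\wH$ has a kernel of rank $k_0$.
\item If $G$ is abelian, then so is $\ov G$. If $G$ is definably compact, then so is $\ov K$, and $k_0=k$.
\item If $\CM$ expands an ordered group, then the $V_j$ can be taken to be convex subgroups of $\la M,+\ra$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{univ}
The group $G$ has a universal cover $\wh G$, and there is a central extension
$$0\longrightarrow\wH\longrightarrow\wh G\longrightarrow\CU\longrightarrow1$$
in which $\CU$ is a cover of $\ov K$, generated by a short definable set. The image of $\wH$ in $G$ is $\CH$.
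\end{cor}

\begin{remark}
Clauses (2) and (3) give a positive answer to the question in \cite[Section 5]{EP}. The remaining assertion of \cite[Theorem 1.3]{EP} also extends: dividing $\ov G$ by $i(\wH)\cap\ker\ov F$ gives a central extension of $\ov K$ by $\CH$ which covers $G$.
\end{remark}

\subsection{Quotients of direct products}
The group $\ov K$ may involve several unrelated fields. Call two fields \emph{equivalent} if some infinite definable set is internal to both. The next theorem separates the fields from each other and from the semi-linear part.

\begin{theorem}\label{product}
Let $G$ and $\wH$ be as in Theorem \ref{main}. There are pairwise inequivalent fields $R_1,\ldots,R_r$, definably connected groups $G_i$ definable in the o-minimal expansions of $R_i$ induced by $\CM$, and a surjective homomorphism with central kernel
$$\wH\times\wh G_1\times\cdots\times\wh G_r\longrightarrow G,$$
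where $\wh G_i$ is the universal cover of $G_i$. Moreover, $G$ is definably locally isomorphic to $G_0\times G_1\times\cdots\times G_r$, where $G_0$ is a product of one-dimensional definable groups without infinite short subsets.
\end{theorem}

For abelian groups in a disjoint union of o-minimal structures, a presentation as a quotient of a product of locally definable groups, one in each structure, is given in \cite[Theorem 9.2]{BEM}.

\subsection{Sharpness}
Our last result answers the question which follows \cite[Theorem 1.1]{EP}, and shows that the one hypothesis left on $G$ is needed.

\begin{theorem}\label{sharp}
There is an o-minimal expansion of an ordered group which defines:
\begin{enumerate}
\item a definably compact, definably connected abelian group of dimension $2$ whose universal cover is not locally definably isomorphic to $\wH\oplus\CU$;
\item a definably compact group of long dimension $2$, not definably connected, no cover of which is an extension of a definable group by a product of two bounded lines.
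\end{enumerate}
\end{theorem}

\subsection{The method}
In \cite{EP}, the semi-linear subgroup is found inside a generic long cone. This uses the cone decomposition of \cite{El}, and generic sets, which is where the two hypotheses enter. We work with curves instead. Every definable curve in $G$ consists of short arcs and translates of pieces of one-parameter subgroups (Lemma \ref{curves}), and long one-parameter subgroups do not move in definable families (Lemma \ref{rigid}). Saturation then reduces everything to finitely many of them.

Two ideas are taken from \cite{EP}: obtaining rigidity from a map of a long set into a short one (Claim 3.7 there), and amalgamating the two parts of $G$ along the short elements of $\wH$ (Section 4 there). The definable quotient comes from Lemma \ref{lattice}, an elementary non-abelian extension of \cite[Theorem 3.10]{EPq}.

\subsection{Notation}
Lines are written additively and other groups, as a rule, multiplicatively. The subgroup generated by $X$ is $\la X\ra$. For a subset $X$ of a multiplicative group, $X^n$ is the set of products of $n$ elements of $X$, and $X$ is \emph{symmetric} if $1\in X=X^{-1}$. We refer to \cite{vdD} for basic o-minimality.

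\section{Preliminaries I: locally definable groups and lattices}

\subsection{Topology and quotients}
By saturation, a definable set covered by a small family of definable sets is covered by finitely many of them. We use this constantly. For example, a definable subset of the image of a homomorphism is the image of a definable set.

A locally definable group has a group topology which makes it a manifold with definable charts (\cite{Pi}, \cite{PS2}, \cite{Ed}). All topological notions refer to it. Homomorphisms are continuous, a definable map is continuous outside a set of smaller dimension, and a definable subset has finitely many definably connected components. The group is \emph{connected} if it has no compatible clopen subset other than $\emptyset$ and itself.

\begin{fact}\label{basic}
Let $\CA$ be a locally definable group.
\begin{enumerate}
\item Definable families of nonempty subsets of $\CA$ have definable choice functions. The quotient of $\CA$ by a compatible normal subgroup is a locally definable group.
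\item $\CA$ has a connected compatible normal subgroup $\CA^0$ of countable index. If $\CA$ is generated by a definably connected set containing $1$, then it is connected.
\item A locally definable subgroup of countable index is compatible and has full dimension. A compatible subgroup of full dimension is clopen, so it equals $\CA$ if $\CA$ is connected.
\item A homomorphism with discrete kernel between groups of equal dimension restricts to a definable homeomorphism between neighborhoods of $1$.
\item If $\CB$ is a locally definable subgroup of $\CA$, then the topologies of $\CB$ and $\CA$ agree on each definable $X\sub\CB$.
\end{enumerate}
\end{fact}

For (1) see \cite[Theorem 4.2 and Corollary 8.1]{Ed}, and for (2) and (3) see \cite[Proposition 1]{BE} and \cite[Fact 2.3]{EPq}. Clause (4) follows by translating from a generic point. For (5), take a definable open $U\ni1$ in $\CB$. The identity map of $UX^{-1}X$, from the topology of $\CA$ to that of $\CB$, is continuous at some $u\in U$, because $\dim U=\dim\CB$. Translating by $ux^{-1}$ gives continuity on $X$ at each $x\in X$.

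A continuous locally definable map from a connected group into a discrete set is constant, since its fibers are compatible and clopen. This has three consequences. Discrete normal subgroups of connected groups are central. A homomorphism from a connected group has at most one lift to a cover. Finally, if $\psi$ is such a lift of $\phi$, and the image of $g$ under the cover centralizes the image of $\phi$, then $g$ centralizes the image of $\psi$.

\subsection{Lattices}
A \emph{lattice} in $\CA$ is a discrete central subgroup $\Gamma$ such that $\CA=Y\Gamma$ for some definable $Y$. In this case $\CA/\Gamma$ is a definable group.

\begin{lemma}\label{lattice}
Let $C$ be a finitely generated abelian group and $\theta:C\to Z(\CA)$ a homomorphism such that $\CA=Y\theta(C)$ for some definable $Y$. Then there is $C'\le C$ such that $C/C'$ is torsion-free, $\theta(C')$ is a lattice, and $C'\cap\ker\theta$ is finite.
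\end{lemma}

\begin{proof}
Choose $C'\le C$ of least rank such that $C/C'$ is torsion-free and $\CA=Y'\theta(C')$ for some definable $Y'$. It suffices to show that for each symmetric definable $X\supseteq Y'$ the set
$$A=\{c\in C':\theta(c)\in X\}$$
is finite. There is a finite $F\sub C'$ with $X^2\sub X\theta(F)$, and hence $A+A\sub A+F$.

If $A$ is infinite, then some surjective homomorphism $\chi:C'\to\Z$ is unbounded on $A$. Let $q=\max_{f\in F}|\chi(f)|$, and pick $a\in A$ with $\chi(a)>q$. For every $x\in A$, writing $x+a=x'+f$, we get $x'\in A$ with
$$0<\chi(x')-\chi(x)\le\chi(a)+q.$$
As $A=-A$, finitely many translates of $\chi(A)$ cover $\Z$. So $C'=A+F'+\ker\chi$ for a finite $F'$, and $\CA=Y'X\theta(F')\theta(\ker\chi)$. Since $C/\ker\chi$ is torsion-free, this contradicts the choice of $C'$.
\end{proof}

The middle step is the rank one case of Schreiber's lemma on approximate subgroups (\cite{Sch}). The next proof is the usual \v Svarc--Milnor argument.

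\begin{lemma}\label{rank}
If $\CA$ is generated by a definable set, then all its lattices are finitely generated and have the same rank.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a lattice, and $Y$ a symmetric definable generating set with $\CA=Y\Gamma$. Take a finite $F\sub\Gamma$ with $Y^2\sub YF$. Then $Y^{n+1}\sub YF^n$ for all $n$, so the finite set $F\cup(Y\cap\Gamma)$ generates $\Gamma$.

Let $\Gamma'$ be another lattice. We may assume that $Y$ contains a finite symmetric generating set $F'$ of $\Gamma'$. Each right translate of $Y$ has at most $|\Gamma'\cap Y^2|$ points of $\Gamma'$, so $|(F')^{n+1}|\le|\Gamma'\cap Y^2|\cdot|F^n|$. Comparing growth rates gives $\rk\Gamma'\le\rk\Gamma$, and we conclude by symmetry.
\end{proof}

\section{Preliminaries II: short sets and lines}

\subsection{The model-theoretic input}

\begin{fact}[{\cite[Lemma 2.3 and Theorem 1.1]{PS}}]\label{tri}\
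\begin{enumerate}
\item If $I\sub M$ is an $A$-definable interval, then every definable subset of $I^n$ is definable over $A\cup I$.
\item Suppose that for some open interval $I\ni p$ there is a definable continuous map $I^2\to M$, strictly monotone in each variable. Then either $p$ lies in a field, or the structure induced on some convex neighborhood of $p$ is that of an ordered vector space over an ordered division ring.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 3]{EPR}}]\label{epr}
Every definable group has a definable injection, as a set, into a finite product of lines.
\end{fact}

The statement in \cite{EPR} is for group-intervals. By Lemma 3.4 there and its proof, a group-interval injects into an unbounded line, or into a group $[0,e)$ with addition modulo $e$. The latter is a subset of the bounded line $\Z\times[0,e)$, with the lexicographic order and addition with carry.

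A definable subset of a line is a finite union of points and intervals. By the usual midpoint construction, products of lines and fields have \emph{strong} definable choice: in a definable family, the chosen point depends only on the set.

\subsection{Short sets}
An infinite short set injects definably into a product of fields, as one sees by numbering the points of each fiber lexicographically. Together with definable choice, this shows that the class of short sets is closed under definable subsets, finite unions, finite products, definable images and finite-to-one definable preimages. The same holds for $R$-internal sets.

A field is in definable bijection with each of its open subintervals, so equivalent fields are internal to each other. Looking at coordinate projections, we obtain:
\begin{equation}\label{orth}
\parbox{0.85\textwidth}{an $R$-internal set which is contained in a definable image of a product of finite sets and sets internal to fields inequivalent to $R$ is finite.}
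\end{equation}

Call a line $W$ \emph{linear} if all its short subsets are finite. If $W$ is not linear then, by monotonicity, some interval of $W$ carries a field, which we call $R_W$. Any two intervals of $W$ have overlapping translates, so every short subset of $W$ is $R_W$-internal. Let
$$S(W)=\{a\in W:[0,|a|]\text{ is short}\}.$$
This is a convex subgroup of $W$. The elements outside it are called \emph{tall}. The following lemma is in the spirit of \cite{Pe} and \cite[Section 4]{EPR}.

\begin{lemma}\label{S}
$S(W)$ is the union of a small family of short definable sets. In particular, a long line has tall elements.
\end{lemma}

\begin{proof}
We may assume that $W$ is not linear. Let $I$ be $(0,e)$ if $W$ is bounded and $W^{>0}$ otherwise. We may take $R=R_W\sub I$. For a formula $\varphi(x,y,u)$ over the parameters of $W$ and $R$, let $S_\varphi$ be the definable set of those $a\in I$ such that, for some tuple $u$ from $I$, $\varphi$ defines an injection of $(0,a]$ into $R^n$, where $n$ is the length of $y$. By Fact \ref{tri}(1), $S(W)\cap I=\bigcup_\varphi S_\varphi$.

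If $S_\varphi$ is nonempty and has a supremum $s_\varphi\in W$, then it has an element greater than $s_\varphi/2$, so $s_\varphi\in S(W)$. If this holds for all nonempty $S_\varphi$, then $S(W)=\bigcup_{\varphi,l}[-ls_\varphi,ls_\varphi]$ and we are done.

Otherwise $W$ is unbounded and, by definable choice, there is a definable family of injections $f_a:(0,a]\to R^n$, for all large $a$. Suppose that $a\mapsto f_a(x)$ is not eventually constant for some $x$. Then it is injective on a ray, and that ray is short. If there is no such $x$, then sending $x$ to the eventual value of $f_a(x)$ is a definable injection $I\to R^n$. In both cases $W$ itself is short.
\end{proof}

\begin{lemma}\label{grid}
Let $a_j>0$ be a tall element of a line $W_j$, for $j=1,\ldots,m$. Every definable map $f$ from $\prod_j(0,a_j)$ into a short set is constant on some nonempty open set.
\end{lemma}

\begin{proof}
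Let $Z_j$ be the set of points at which $f$ is not locally constant in the $j$-th variable. On each fiber of $Z_j$ in the $j$-th direction, $f$ is finite-to-one. Hence these fibers are short. Each of them has at most $p$ components, for some fixed $p$.

Let $N>mp$. For each $j$ and $l=1,\ldots,N$, choose a point between $\frac{2l}{2N+1}a_j$ and $\frac{2l+1}{2N+1}a_j$, so that the $mN$ points are independent over all the parameters. They form a grid of $N^m$ generic points. Two chosen points of $W_j$ have a tall difference, so $Z_j$ contains at most $pN^{m-1}$ points of the grid. Therefore some generic point, and hence an open box, lies outside $\bigcup_jZ_j$. On this box $f$ is constant.
\end{proof}

\subsection{Homomorphisms from lines}
Let $W$ be a line and $I$ an infinite definable initial segment of $W^{\ge0}$. Then $\la I\ra$ is a line. A \emph{local homomorphism} $\lambda:I\to\CA$ is a definable map with $\lambda(s+t)=\lambda(s)\lambda(t)$ whenever $s,t,s+t\in I$. It extends uniquely to a homomorphism on $\la I\ra$, by $\lambda(nt)=\lambda(t)^n$. In particular, it is continuous.

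Two local homomorphisms with the same germ at $0$ agree on their common domain. Indeed, the set of $t$ such that they agree on $[0,t]$ is definable, and it is closed under doubling within that domain.

\begin{lemma}\label{lift}
Let $q:\CA'\to\CA$ be a cover and $P$ a finite product of lines. Every homomorphism $P\to\CA$ lifts uniquely to $\CA'$.
\end{lemma}

\begin{proof}
By the remarks after Fact \ref{basic}, lifts are unique and the lifts of the factors commute. So we may assume that $P$ is a line. Let $I$ be $[0,e]$ or $P^{\ge0}$, according to the kind of $P$, and choose a definable lift $f:I\to\CA'$.

Near each of the finitely many discontinuities of $f$ there is a continuous definable lift, by Fact \ref{basic}(4). On either side of the point it differs from $f$ by a constant from $\ker q$. Multiplying the successive pieces of $f$ by such constants, we make $f$ continuous with $f(0)=1$. Now $f(s+t)^{-1}f(s)f(t)$ is continuous on a definably connected set and takes finitely many values. Hence it equals $1$, and $f$ is a local homomorphism.
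\end{proof}

\section{The short and the long subgroups of $G$}

\emph{In Sections 4--6, $G$ is a definably connected definable group.} By Fact \ref{epr}, we regard its universe as a subset of a product of lines $W_1\times\cdots\times W_m$. If $\CM$ expands an ordered group, we take all $W_j=M$. We fix pairwise inequivalent fields $R_1,\ldots,R_r$ which represent the fields of the non-linear $W_j$.

\subsection{The short subgroups}
For a field $R$, let $G_R$ be the union of all definably connected $R$-internal subsets of $G$ which contain $1$. It is a normal subgroup, because the class of such sets is closed under products, inverses and conjugation.

\begin{lemma}\label{GR}
$G_R$ is the union of a small family of definably connected $R$-internal sets containing $1$. Hence all its definable subsets are $R$-internal. If $R$ and $R'$ are inequivalent, then $G_R$ and $G_{R'}$ commute.
\end{lemma}

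\begin{proof}
Fix a small model $M_0$ over which $G$, $R$, the $W_j$, and the sets given by Lemma \ref{S} are defined. Let $C$ be the union of the $M_0$-definable $R$-internal subsets of $G$. This is a subgroup. Let $X\sub G$ be any $R$-internal definable set.

We claim first that $X\cap C$ is definable. Partition $X$ into finitely many definable pieces, on each of which every coordinate is constant or stays in an $R$-internal interval. If $x,y$ lie in one piece, then their difference in $\prod W_j$ belongs to an $M_0$-definable $R$-internal set, by Lemma \ref{S}. So $x\in C$ if and only if $y\in C$, and $X\cap C$ is a union of pieces.

We claim next that all points of $X$ sufficiently close to $1$ lie in $C$. Take an $M_0$-definable chart at $1$, sending $1$ to $(c_1,\ldots,c_n)$. If an $R$-internal interval with left endpoint $c_l$ exists, then there is one defined over $M_0$, and likewise for right endpoints. Let $Y_l$ be the union of $\{c_l\}$ and such an interval on each side where one exists. Then $\prod Y_l$ is $M_0$-definable and $R$-internal. By o-minimality, it contains the points of $X$ near $1$, as claimed.

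Applying the second claim to $x^{-1}X$, we see that $X\cap xC$ is open in $X$ for each $x\in X$. So $X\cap C$ is definable and clopen in $X$. If $X$ is definably connected and contains $1$, it follows that $X\sub C$. By saturation, $X$ lies in an $M_0$-definable $R$-internal subset of $G$, and hence in the component of $1$ in that subset. These components form the required family.

Finally, let $X\sub G_R$ and $X'\sub G_{R'}$ be definably connected and contain $1$. The set of commutators $[x,x']$, with $x\in X$ and $x'\in X'$, is definably connected and lies in $G_R\cap G_{R'}$. It is therefore finite, and so equals $\{1\}$.
\end{proof}

\subsection{Curves}

\begin{lemma}\label{germs}
Let $W$ be a line, and let $f_u:[0,\varepsilon_u)\to G$, $u\in U$, be a definable family of continuous maps on intervals of $W$, with $f_u(0)=1$. There is a definable map $c$ on $U$ such that $c(u)=c(v)$ if and only if $f_u$ and $f_v$ have the same germ at $0$. The set $c(U)$ is finite if $W$ is linear, and $R_W$-internal otherwise.
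\end{lemma}

\begin{proof}
In a chart at $1$, write $f_u=(f_u^1,\ldots,f_u^n)$ near $0$. Partition $U$ according to whether the germ of each $f^l_u$ is constant, strictly increasing or strictly decreasing. In each part fix $u_0$, and replace each non-constant $f^l_u$ by $(f^l_{u_0})^{-1}\circ f^l_u$. It is then enough to treat a family of germs of continuous functions $h_u$ from $W$ to $W$ which fix $0$.

After translating, we may view these as right germs at a point $p$, with $h_u(p)=p$, where $p$ lies in an open interval $I\sub W$ which is identified with an interval of $M$. If $W$ is not linear, we take $I=R_W$. By Fact \ref{tri}(1) and saturation, the same germs are represented by a definable family $h'_v$, with $v\in U'\sub I^N$. By strong definable choice, we may assume that distinct $v$ give distinct germs. Let $c(u)$ be the $v$ which represents the germ of $h_u$.

It remains to see that $U'$ is finite when $W$ is linear. If not, there is a definable injection $s\mapsto v(s)$ from an interval of $W$ into $U'$. Translating, we may assume that this interval is a neighborhood of $p$. Fact \ref{tri}(2) applies to the map $x+y-p$. So on a convex neighborhood of $(p,p,p)$ the graph of $(s,x)\mapsto h'_{v(s)}(x)$ is definable in an ordered vector space. By quantifier elimination, it is given piecewise by finitely many affine functions. A germ at $p$ with value $p$ is then determined by its slope, of which there are finitely many. This contradicts the injectivity of $v$.
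\end{proof}

\begin{lemma}\label{curves}
Let $I$ be an open interval of a line, and $f:I\to G$ a map, with all data defined over $A$. After removing finitely many $A$-definable points from $I$, the map $f$ is continuous on each remaining interval $J$, and one of the following holds:
\begin{enumerate}
\item $J$ is short;
\item there is a homomorphism $\lambda:\la J-J\ra\to G$ such that $f(x)^{-1}f(y)=\lambda(y-x)$ for all $x,y\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is continuous. Apply Lemma \ref{germs} to the maps $f_x(t)=f(x)^{-1}f(x+t)$, $x\in I$. Let $I_0$ be the set of points near which the germ of $f_x$ does not depend on $x$. It is open and $A$-definable. On $I\setminus I_0$ the map $c$ is finite-to-one, so $I\setminus I_0$ is short.

On a component $J$ of $I_0$ the germ is constant. Given $x,y\in J$, consider $t\mapsto f(x+t)f(y+t)^{-1}$ on the interval where $x+t,y+t\in J$. This map is definable, continuous, and constant immediately to the right of every point. Hence it is constant, which means that
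$$f(x)^{-1}f(x+t)=f(y)^{-1}f(y+t).$$
Call the common value $\lambda(t)$. For $t\ge0$ this is a local homomorphism, and its extension satisfies (2).
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $a>0$ be a tall element of a line $W$. A definable family of local homomorphisms $[0,a]\to G$ has only finitely many distinct members. Moreover, every homomorphism from a long line into $G$ has central image.
\end{lemma}

\begin{proof}
Members of the family are determined by their germs. If there are infinitely many then, by Lemma \ref{germs}, $W$ is not linear and there is a definable subfamily $\{\lambda_u:u\in J\}$, with pairwise distinct germs, indexed by an interval $J$ of $R=R_W$.

For some $p$, each of the maps $u\mapsto\lambda_u(t)$ has at most $p$ discontinuities. Take $p+1$ disjoint closed subintervals of $J$. For every $t$, this map is continuous on at least one of them. Since $[0,a]$ is long, one of the subintervals, say $[u,v]$ with $u<v$, works for all $t$ in a long definable set $T$. For $t\in T$ we then have
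$$h(t):=\lambda_u(t)\lambda_v(t)^{-1}\in G_R.$$
By Lemma \ref{GR}, $h(T)$ is short. So $h$ is not finite-to-one, and it is constant on an open interval. But $h(t+s)=h(t)$ implies $\lambda_u(s)=\lambda_v(s)$. Thus $\lambda_u$ and $\lambda_v$ have the same germ, a contradiction.

For the last statement, let $\lambda$ be such a homomorphism and $a>0$ tall. The restriction of $\lambda$ to $[0,a]$ has finitely many conjugates. So the centralizer of $\lambda([0,a])$ is a definable subgroup of finite index, and equals $G$. As $a$ can be arbitrarily large, the image of $\lambda$ is central.
\end{proof}

\subsection{Generating $G$}
For a product of long lines $\wH=\prod V_j$, we put
$$S=\prod_jS(V_j),\qquad D=\prod_jD_j,$$
where $D_j=[-e_j,e_j]$ if $V_j$ is bounded with unit $e_j$, and $D_j=V_j$ otherwise. The definable set $D$ generates $\wH$. It contains $S$, since the units are tall.

\begin{prop}\label{gen}
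There are long lines $V_1,\ldots,V_k$, each a convex subgroup of one of the $W_j$, and a homomorphism with discrete kernel $\phi:\wH=\prod V_j\to Z(G)$, such that
\begin{equation}\label{decomp}
G=B_1\cdots B_r\,\phi(D')
\end{equation}
for some definable $D'\sub\wH$ and some symmetric, definably connected $B_i\sub G_{R_i}$.
\end{prop}

\begin{proof}
Fix a small model $M_0$ over which $G$ and the $W_j$ are defined.
\medskip

\noindent\textbf{Step 1.} \emph{There is a small set $\Lambda$ of homomorphisms into $G$, defined on long lines which are convex subgroups of the $W_j$, such that every local homomorphism $[0,a]\to G$ with $a\in W_j$ tall is the restriction of a member of $\Lambda$.}

Consider an $M_0$-definable family of local homomorphisms $\lambda_u:[0,a_u]\to G$, with $a_u\in W_j$. Suppose that $\lambda_{u_1},\lambda_{u_2},\ldots$ have distinct germs and all $a_{u_n}$ are tall. By Lemma \ref{S} and saturation, there is a tall $a>0$ below all the $a_{u_n}$. Restricting to $[0,a]$ the members with $a_u\ge a$, we contradict Lemma \ref{rigid}.

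So the members with $a_u$ tall have finitely many germs. For each of these germs, the union of all members having that germ is a local homomorphism on a long segment. Put into $\Lambda$ its extension to the line generated by the segment. The number of $M_0$-definable families is small, and every local homomorphism on an interval $[0,a]$ belongs to one of them.
\medskip

\noindent\textbf{Step 2.} \emph{$G$ is generated by $G(M_0)$, the groups $G_{R_i}$, and the images of the members of $\Lambda$.}

Let $G^*$ be the subgroup which they generate. We prove that $g\in G^*$ by induction on $d=\dim(g/M_0)$, the case $d=0$ being clear. Among the coordinates of $g$ choose a basis over $M_0$. Call its last element $x\in W_j$, and let $A$ consist of $M_0$ and the other $d-1$ elements. Then $g=f(x)$ for an $A$-definable map $f$ from an open interval into $G$, and $x\notin\dcl(A)$.

So $x$ lies in one of the intervals $J$ of Lemma \ref{curves}. Choose $x'\in J\cap\dcl(A)$. By induction, $f(x')\in G^*$. If $J$ is short, then $f(x')^{-1}f(J)$ is contained in one of the $G_{R_i}$. If $J$ is long, then $f(x')^{-1}g=\lambda(x-x')$ for a homomorphism $\lambda$ on a long line. We apply Step 1 to its restriction to $[0,a]$, for a tall $a\ge|x-x'|$. In both cases $g\in G^*$.
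\medskip

\noindent\textbf{Step 3.} \emph{Reduction to finitely many lines.}

The $G_{R_i}$ are normal and commute with each other, and the members of $\Lambda$ have central images. By Step 2 and Lemma \ref{GR}, $G$ is therefore a small union of definable sets
$$gB_1\cdots B_r\lambda_1(X_1)\cdots\lambda_N(X_N),$$
with $g\in G(M_0)$, $\lambda_l\in\Lambda$, and $B_i\sub G_{R_i}$ symmetric and definably connected. Finitely many of them cover $G$. Hence there are such $B_i$, a product $\wH$ of long lines as in the statement, and a homomorphism $\phi:\wH\to Z(G)$, for which $\la B_1\ra\cdots\la B_r\ra\phi(\wH)$ has finite index in $G$.

By Fact \ref{basic}(3), this subgroup is $G$. Replacing the $B_i$ by their powers and using saturation, we obtain \eqref{decomp}. Among all such data, choose one with the least number $k$ of lines.
\medskip

\noindent\textbf{Step 4.} \emph{The kernel of $\phi$ is discrete.}

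Suppose not. Then $\ker\phi$ contains a definable arc, which we may translate so that it passes through $0$. So the component $X$ of $0$ in $D\cap\ker\phi$ is infinite. Also $X=-X$. Let $p_j:\wH\to V_j$ be the projections. Each $p_j(X)$ is convex and contains $0$.

If for some bounded $V_j$ we have $p_j(X)\not\sub[-e_j/2,e_j/2]$, then $p_j(X)$ generates $V_j$. Otherwise, $X+X$ is a definably connected subset of $D\cap\ker\phi$ containing $0$, so $X$ is a subgroup. Some $p_j(X)$ is then a nonzero definable convex subgroup of $V_j$. It can have no supremum, and so equals $V_j$.

In both cases $p_j(\ker\phi)=V_j$ for some $j$. Thus $V_j$ can be omitted without changing the image of $\phi$, contrary to the minimality of $k$.
\end{proof}

We keep the notation of Proposition \ref{gen}, and put $B=B_1\cdots B_r$ and $\CH=\phi(\wH)$. The set $B$ is short, symmetric and definably connected. The map $\phi$ is finite-to-one on each definable set.

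\begin{lemma}\label{longdim}
The map $\phi$ is injective on $S$, and $k=\lgdim G=\lgdim\CH=\dim\CH$. Every definable subset of $G$ of long dimension $\ell$ has an $\ell$-dimensional definable subset which lies in one coset of $\CH$.
\end{lemma}

\begin{proof}
The group $S\cap\ker\phi$ is torsion-free and contained in the finite set $D\cap\ker\phi$, so it is trivial. Hence each nonzero element of $D\cap\ker\phi$ has a tall coordinate. Choose tall positive $a_j\in D_j$, smaller than the absolute values of all the tall $j$-th coordinates of these elements. Then $\phi$ is injective on $\prod[0,a_j]$, and so $\lgdim\CH=k=\dim\CH$.

Let $h$ be a definable injection of a product of $\ell$ long intervals into $G$. Each interval injects into $\prod W_j$. By monotonicity and Lemma \ref{S}, we may therefore shrink and reparametrize the domain so that it is as in Lemma \ref{grid}. By \eqref{decomp} and definable choice, $h(x)=b(x)\phi(d(x))$ for definable maps $b$ and $d$ into $B$ and $D'$. By Lemma \ref{grid}, $b$ is constant on an open set. This proves the last statement, and shows that $\ell\le k$.
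\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Step 1. Amalgamation.} Let $\CB=\la B\ra$. We first check that for every definable $X\sub\CB$, the set $S\cap\phi^{-1}(X)$ is definable. As $X$ is short, so is the definable set $D\cap\phi^{-1}(X)$. Its projections are finite unions of points and short intervals, so it is a finite union of definable sets, each lying in one coset of $S$. Since $S\sub D$, the set $S\cap\phi^{-1}(X)$ is the union of some of them.

It follows that
$$T=\phi(S)\cap\CB\qquad\text{and}\qquad\Delta=\{(\phi(s)^{-1},s):s\in S,\ \phi(s)\in\CB\}$$
are compatible central subgroups of $\CB$ and $\CB\times\wH$, respectively. Put
$$\widetilde G=(\CB\times\wH)/\Delta,\qquad\CK=\CB/T.$$
Because $\phi$ is injective on $S$, we have a central extension
$$0\longrightarrow\wH\longrightarrow\widetilde G\stackrel{\tilde\pi}{\longrightarrow}\CK\longrightarrow1.$$
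We identify $\wH$ with its image. The group $\widetilde G$ is generated by the image of $B\times D$, so it is connected.
\medskip

\noindent\textbf{Step 2. A first cover.} The map $(b,h)\mapsto b\phi(h)$ induces a surjective homomorphism $\widetilde G\to G$. Let $L$ be its kernel. If $b\phi(h)=1$, then $b$ is central, so $L$ is central.

Suppose that $(b,h)$ ranges over a definable set on which $b\phi(h)=1$. Then $h$ ranges over a short set, and hence over finitely many cosets of $S$. Two such pairs whose second coordinates are congruent modulo $S$ are congruent modulo $\Delta$. Thus $L$ is discrete. Since $G$ is definable, $L$ is a lattice. It is finitely generated by Lemma \ref{rank}.
\medskip

\noindent\textbf{Step 3. The definable quotient.} Apply Lemma \ref{lattice} to the restriction of $\tilde\pi$ to $L$. We obtain $L'\le L$ such that $L/L'$ is torsion-free, $\tilde\pi(L')$ is a lattice in $\CK$, and $L'\cap\wH$ is finite. As $\wH$ is torsion-free, $L'\cap\wH$ is trivial. Let
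$$\ov G=\widetilde G/L',\qquad\ov K=\CK/\tilde\pi(L').$$
We get the required central extension, and a connected cover $\ov F:\ov G\to G$ with $\ov Fi=\phi$. Its kernel $L/L'$ is free abelian. The group $\ov K$ is definable, so it is the image of some $B^n$. Hence it is short and definably connected. Clause (4) holds by the choice of the $W_j$.
\medskip

\noindent\textbf{Step 4. The kernel.} Let $G'\to G$ be any connected cover which is a central extension of a definable group by $\wH$. By Fact \ref{basic}(3), $G'$ is generated by any definable set which maps onto $G$. The kernel of the cover is a lattice in $G'$. The group generated by the units of the bounded $V_j$ is a lattice of rank $k_0$ in $\wH$. It is also a lattice in $G'$, because $\wH$ is compatible and central and $G'/\wH$ is definable. By Lemma \ref{rank}, the kernel has rank $k_0$. This applies to $\ov G$, and proves (2).
\medskip

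\noindent\textbf{Step 5. Maximality.} The group $\CH$ is connected, and it is strongly long by Lemma \ref{longdim}. Let $\CV$ be any connected, strongly long, locally definable subgroup of $G$, of dimension $\ell$. By the same lemma and a translation, $\CV\cap\CH$ contains a definable set of dimension $\ell$. Let $\ov Y\sub i(\wH)$ be a definable lift of it.

Let $X\sub\CV$ be definable, with a definable lift $\ov X\sub\ov G$. The set $\ov X\,\ov Y$ is mapped finite-to-one into $\CV$, so its dimension is at most $\ell$. Its fiber over each point of $\pi(\ov X)$ has dimension at least $\ell$. Hence $\pi(\ov X)$ is finite. So $X$ is a finite union of definable sets, each lying in one coset of $\CH$, and $X\cap\CH$ is definable.

Thus $\CV\cap\CH$ is a compatible subgroup of $\CV$ of full dimension. By Fact \ref{basic}(3), $\CV\sub\CH$. This proves (1).
\medskip

\noindent\textbf{Step 6. The abelian and the compact case.} If $G$ is abelian, then so is $\CB\times\wH$, and hence so is $\ov G$.

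Suppose that $G$ is definably compact. If some $V_j$ were unbounded, then $\phi$ would have finite, hence trivial, kernel on it. So $\phi(V_j)$ would be a definable subgroup of $G$ which is not definably compact. This is impossible, since definable subgroups are closed. Hence $k_0=k$.

Finally, lift a definable curve in $\ov K$ to a definable curve $\gamma$ in $\ov G$. At a given end, $\ov F\gamma$ has a limit in $G$. By Fact \ref{basic}(4), near that end $\ov F\gamma$ has a convergent definable lift $\delta$. The map $\gamma\delta^{-1}$ takes finitely many values, so it is eventually constant. Therefore $\gamma$ and $\pi\gamma$ converge, and $\ov K$ is definably compact. This proves (3), and the theorem.\qed

\section{Separating the fields}

\subsection{Proof of Theorem \ref{product}}
Let $N_i$ be the set of those $j$ for which $V_j$ is not linear and its field is equivalent to $R_i$. The set $D'\cap\phi^{-1}(B^3)$ is short. It is therefore contained in $F+E_1+\cdots+E_r$, where $F\sub\wH$ is finite and
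$$E_i=\prod_{j\in N_i}[-a_j,a_j]\sub\wH,\qquad 0<a_j\in S(V_j).$$
Put $Y_i=B_i\phi(E_i)$ and $\CB_i=\la Y_i\ra$. The set $Y_i$ is symmetric, definably connected and contained in $G_{R_i}$. We will show that $\CB_i$ has a lattice. Consider
$$Z_i=Y_i^3\cap\Big(\phi(F)\prod_{l\ne i}Y_l\Big).$$
By \eqref{orth}, this set is finite. Its elements commute with $G_{R_l}$ for $l\ne i$, because they lie in $G_{R_i}$. They commute with $G_{R_i}$, because they lie in $\CH\prod_{l\ne i}G_{R_l}$. So they are central in $G$.

Let $x\in B_i^2$, and write $x=b\phi(d)$ with $b\in B$ and $d\in D'$. Then $\phi(d)\in B^3$, so $x=\phi(f)y_1\cdots y_r$ with $f\in F$ and $y_l\in Y_l$. It follows that $y_i^{-1}x\in Z_i$. Hence $B_i^2\sub Y_iZ_i$, and
$$Y_i^2\sub B_i\,\phi(E_i+E_i+E_i)\,Z_i.$$
Finitely many translates of $E_i$ by elements of $E_i+E_i$ cover $E_i+E_i+E_i$. So $Y_i^2\sub Y_iF_i$ for a finite central set $F_i\sub\CB_i$, and $\CB_i=Y_i\la F_i\ra$. By Lemma \ref{lattice}, $\CB_i$ has a lattice $\Gamma_i$.

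The group $G_i=\CB_i/\Gamma_i$ is definable, definably connected and $R_i$-internal. By Fact \ref{tri}(1), we may regard it as definable in the structure induced on $R_i$. There it has a universal cover $\wh G_i$ (\cite{EE1}). By means of a definable section, any cover of $G_i$ in $\CM$ is in locally definable bijection with the product of $G_i$ and a countable set. So it too may be regarded as locally definable in that structure, and $\wh G_i$ is universal in $\CM$. In particular, it covers $\CB_i$.

The groups $\CH,\CB_1,\ldots,\CB_r$ commute with each other and generate $G$. So multiplication gives a surjective homomorphism
$$\Phi:\wH\times\CB_1\times\cdots\times\CB_r\longrightarrow G.$$
If $\phi(h)b_1\cdots b_r=1$, then each $b_i$ is a product of elements which commute with $\CB_i$. Hence $\ker\Phi$ is central. Preimages of central elements in a connected cover are central, so the kernel remains central when each $\CB_i$ is replaced by $\wh G_i$. This proves the first assertion.

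Let $\wH_0$ be the product of the linear $V_j$, and $G_0$ its quotient by the lattice generated by their units. Let $P_0=\wH_0\times\prod\CB_i$. On a definable subset of $P_0\cap\ker\Phi$, the first coordinate ranges over a short subset of $\wH_0$, which is finite. By \eqref{orth}, the other coordinates then range over finite sets too. So $P_0\cap\ker\Phi$ is discrete.

On the other hand, $\ker\Phi$ contains the points
$$(s_1+\cdots+s_r,\phi(s_1)^{-1},\ldots,\phi(s_r)^{-1}),\qquad s_i\in E_i.$$
They form a set of dimension $k-\dim\wH_0$, so $\dim G\le\dim P_0$. By Fact \ref{basic}(4), $P_0$ is definably locally isomorphic both to $G$ and to $G_0\times G_1\times\cdots\times G_r$.\qed

\subsection{Proof of Corollary \ref{univ}}
Let $P=\wH\times\prod\wh G_i$, let $N$ be the kernel of $P\to G$, and put $\wh G=P/N^0$. This is a connected cover of $G$. We check that it is universal.

Let $G'\to G$ be a connected cover. The map $\wH\to G$ lifts to $G'$ by Lemma \ref{lift}. The identity component of $\wh G_i\times_GG'$ is a connected cover of $G_i$, so it receives a homomorphism from $\wh G_i$ over $G_i$. By uniqueness of lifts, the first coordinate of this homomorphism is the identity. Its second coordinate therefore lifts $\wh G_i\to G$. The lifts commute, and define a homomorphism $P\to G'$. This sends the connected group $N^0$ into a discrete group, so it factors through $\wh G$.

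In particular, we have a homomorphism $q:\wh G\to\ov G$ over $G$. It is a cover, by Fact \ref{basic}(3). By Lemma \ref{lift}, $i$ lifts to an embedding $\hat\imath:\wH\to\wh G$, whose image is central. The compatible subgroup $q^{-1}(i(\wH))$ is the direct product of $\hat\imath(\wH)$ and $\ker q$, with locally definable projections. Hence $\hat\imath(\wH)$ is compatible, and $\CU=\wh G/\hat\imath(\wH)$ is a connected cover of $\ov K$. By Fact \ref{basic}(3), $\CU$ is generated by the image of a definable section $\ov K\to\CU$, which is short.\qed

\section{Examples}

The two examples below prove Theorem \ref{sharp}. Take a sufficiently saturated real closed field containing $\R$. Let $\CM$ be its reduct to $<$, $+$, the multiplications by real scalars, and the extensions of the bounded real semialgebraic sets. This is the standard semi-bounded structure (see \cite{Pe} and \cite[Section 1]{EP}): the interval $[-1,1]$ is short and $M$ is long. Fix a tall $b>0$, and let $V=\bigcup_n[-nb,nb]$.

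\begin{example}\label{nonsplit}
We start from the classical non-split extension of an elliptic curve by the additive group (see \cite{BVO} for its role among locally Nash groups), and wind the additive group around a long circle.

Let $\sn$, $\cn$, $\dn$ be Jacobi's elliptic functions of modulus $1/\sqrt2$, and let
$$K=\{(s,c,d):s^2+c^2=1,\ \tfrac12s^2+d^2=1,\ d>0\}.$$
The addition formulas make $K$ a short, definably compact, definably connected semialgebraic group. The map $u\mapsto P(u)=(\sn u,\cn u,\dn u)$ is a covering homomorphism from $\R$ onto $K(\R)$. The function $\CE(u)=\int_0^u\dn^2t\,dt$ satisfies
$$\CE(u)+\CE(v)-\CE(u+v)=\tfrac12\sn u\,\sn v\,\sn(u+v)$$
(see \cite[Chapter XXII]{WW} for these facts). Hence $\omega(P,Q)=\frac12s(P)s(Q)s(P+Q)$ is a continuous symmetric $2$-cocycle on $K(\R)$, and so on $K$. It is definable in $\CM$. Define an abelian group $\ov G$ on $V\times K$ by
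$$(x,P)+(y,Q)=(x+y+\omega(P,Q),P+Q),$$
and let $G=\ov G/\Z(b,0)$. As a continuous image of $[0,b]\times K$, the group $G$ is definable, definably compact and definably connected. Its dimension is $2$. By Lemma \ref{grid}, applied to the projection onto $K$, its long dimension is $1$. So $\wH$ and $\CU$ are both one-dimensional.

We show that \emph{no cover of $G$ is a direct product of two one-dimensional locally definable groups}. Suppose that $A_1\times A_2$ is such a cover. The map $A_1\times A_2\to K$ has a one-dimensional kernel, so its restriction to one of the factors has discrete kernel. Apply Fact \ref{basic}(4) to this restriction and to $\ov G\to G$. We obtain, near $0$, a definable homomorphic section of $\ov G\to K$. In other words, there is a definable function $f$ with
\begin{equation}\label{cob}
f(P+Q)=f(P)+f(Q)+\omega(P,Q)
\end{equation}
for all $P,Q$ in some neighborhood of $0$ in $K$. The function $f$ is semialgebraic. By Tarski's transfer principle, there is a real semialgebraic $f$ satisfying \eqref{cob} in a neighborhood of $0$ in $K(\R)$.

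The function $f(P(u))+\CE(u)$ is then additive and piecewise continuous near $0$. So it equals $\alpha u$ there, for some $\alpha\in\R$. Thus $g(u)=\CE(u)-\alpha u$ is a semialgebraic function of $\sn u$ near $0$, and
\begin{equation}\label{alg}
\Psi(\sn u,g(u))=0
\end{equation}
for a nonzero polynomial $\Psi$.

Now $\dn^2$ is an elliptic function with just one pole modulo its period lattice $\Omega$, a double pole of residue zero. Hence $g$ extends to a meromorphic function on $\C$ with just one pole modulo $\Omega$, which is simple, and \eqref{alg} holds identically. For $w\in\Omega$ we have $g(u+w)=g(u)+\eta(w)$, with a constant $\eta(w)$. Since $2w$ is a period of $\sn$, for generic $u$ all the numbers $g(u)+2n\eta(w)$, $n\in\Z$, are roots of the nonzero polynomial $\Psi(\sn u,\cdot)$. So $\eta(w)=0$. Therefore $g$ is an elliptic function with a single simple pole, which is impossible.
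\end{example}

\begin{example}\label{disconnected}
Let $O=\bigcup_n[-n,n]$ and $P=V^2\times O^2$. The field $\C$ acts on $V^2$ and on $O^2$ by real $2\times2$ matrices. Let $\zeta$ be a primitive fifth root of unity, and let $\sigma_1,\sigma_2$ be two distinct, non-conjugate embeddings of $\Z[\zeta]$ into $\C$. Put
$$L=\{(\sigma_1(\alpha)\cdot(b,0),\ \sigma_2(\alpha)\cdot(1,0)):\alpha\in\Z[\zeta]\}.$$
Consider the homomorphism $P\to\C^2$ which sends $(x,y)$ to the standard part of $(x/b,y)$. It maps $L$ isomorphically onto the Minkowski lattice of $\Z[\zeta]$. A subset of $P$ has bounded image exactly when it lies in a definable subset of $P$. Hence $L$ is a lattice in $P$, and $A=P/L$ is a definably compact group.

The action of $\zeta$ on $P$ by $(\sigma_1(\zeta),\sigma_2(\zeta))$ preserves $L$, so we can form the definable group $G=A\rtimes\la\zeta\ra$. By Lemma \ref{grid}, its long dimension is $2$.

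Suppose that a cover $G'\to G$ is an extension, not necessarily central, of a definable group by a product $\wH$ of two bounded lines. By Lemma \ref{lift}, the map $P\to G$ lifts to $\psi:P\to G'$. If $g\in G'$ lies over $\zeta$, then uniqueness of lifts gives $g\psi(x)g^{-1}=\psi(\zeta x)$. So $L'=\ker\psi\sub L$ is an ideal of $\Z[\zeta]$, and $L/L'$ has rank $0$ or $4$.

On the other hand, $\psi(P)$ has countable index in $G'$. By Fact \ref{basic}(3), it contains the connected group $\wH$, and $\psi(P)/\wH$ is definable. The two units of $\wH$ therefore generate a lattice of rank $2$ in the abelian group $\psi(P)\simeq P/L'$. Since $L/L'$ is also a lattice in this group, we contradict Lemma \ref{rank}.
\end{example}

\end{document}
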